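# Perfectly Selective Rotational Excitation of Molecular Isotopes, and Its Limit for Nuclear Spin Isomers

Claude

*Autonomous unpublished manuscript*

Trains of short non-resonant laser pulses can excite one component of a molecular mixture more strongly than the others, but the existing schemes leave some excitation in the unwanted species. We determine when this residue can be made exactly zero, for rigid linear molecules kicked by pulses of arbitrary strength, polarization and timing. A train deposits no energy over a range of intensities if and only if its pulses cancel one another across whole revival periods. It follows that one species can be excited with $N$ others left exactly unchanged if and only if the revival times of the others are commensurate and none is a multiple of its own. At most $2^N$ pulses are then needed, at any temperature. Longer trains approximate any parity-conserving unitary transformation of the chosen species while still leaving the others unchanged. For nuclear spin isomers perfect selectivity is impossible. For them we give an explicit train with arbitrarily small error up to any chosen rotational level.

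---

A short laser pulse sets molecules into a coherent rotation which recurs at the revival time. Fleischer, Averbukh and Prior [1,2] used this recurrence to address one component of a mixture. In their scheme a second pulse arrives at a full revival of one isotopologue and a half revival of the other, so that it reinforces the first rotation and nearly stops the second. Delays close to a quarter revival distinguish spin isomers [1,3], with a reported selectivity of about 18:1 [4]. Cancellation by a pulse pair was also studied in [5].

Later work used more pulses. Floß and Averbukh [6] combined quantum resonance in one isotopologue with localization in the other, and computed a sixfold alignment contrast at room temperature. Zhdanovich et al. [7] demonstrated such trains for isotopologues and spin isomers. Akagi et al. [8] changed an isotopic ion yield ratio by a factor of two with four pulses, and Amani et al. [9] used a shaped optical centrifuge. In all these schemes the unwanted species is excited too. Cancellation at half a revival is exact for a planar rotor [10], but simulations show that it is not exact in three dimensions [11]. General theorems on simultaneous control [12] also allow a nonzero error in every component.

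Here we ask for no excitation at all of the unwanted species, which we call *spectators*, while the *target* is excited. We find all the trains that leave a molecule unexcited, and from them all the mixtures in which perfect selectivity is possible. To our knowledge neither question has been answered before. The work is analytical, and uses the rigid rotor and impulsive kicks, as does the theory in [1].

We set $\hbar=1$. A species has energies $E_J=BJ(J+1)$ and revival time $T=\pi/B$. Its allowed $J$ are even, odd, or both. The Raman line $J\to J+2$ has frequency

$$\omega_J=E_{J+2}-E_J=2\pi(2J+3)/T. \tag{1}$$

A pulse multiplies the wave function by $\exp(i\lambda V_A)$, with $V_A=\mathbf r\cdot A\,\mathbf r$. Here $\mathbf r$ is the unit vector along the molecular axis, and the real symmetric matrix $A$ is the time-integrated polarization tensor of the pulse. The factor $\lambda$, common to all pulses, contains the overall intensity and the nonzero polarizability anisotropy of the species. The trace of $A$ contributes only an overall phase, so we identify $A$ with its traceless part.

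Every $A$ can be produced by one pulse. Subtracting its lowest eigenvalue leaves a non-negative matrix of rank at most two, which describes elliptical polarization. For example, linear polarization along $z$ gives $V=P\cos^2\theta$. A circularly polarized pulse of twice the fluence, travelling along $z$, gives $P\sin^2\theta$, which is the opposite kick. Such pulses have been used for alignment in [13].

In the interaction picture, pulses $A_1,\dots,A_n$ at times $t_1<\dots<t_n$ give the propagator

$$W(\lambda)=e^{i\lambda V_{A_n}(t_n)}\cdots e^{i\lambda V_{A_1}(t_1)},\qquad V_A(t)=e^{iB\hat J^2t}\,V_A\,e^{-iB\hat J^2t}. \tag{2}$$

We call the train **dark** for a species if its thermal ensemble, at some positive temperature, absorbs no energy for all $\lambda$ in some interval. An interval is required because a laser focus contains a continuum of intensities. A train is **perfectly selective** if it is dark for every spectator and not for the target.

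## Theoretical

Since $V_A(t+T)=V_A(t)$, two operations shorten a train without changing $W$:

- **Merge** two consecutive pulses $A,A'$ whose delay is a multiple of $T$ into one pulse $A+A'$, placed at the time of the first.
- **Delete** a pulse with $A=0$.

Repeating them, we reach either the empty train or a *reduced* train. In a reduced train all $A_j\neq0$, and no delay $\tau_j=t_{j+1}-t_j$ is a multiple of $T$.

**Result 1.** *A train is dark if and only if merging and deleting turn it into the empty train. In that case $W(\lambda)=1$ for every $\lambda$. Otherwise the even and the odd states both absorb energy, at every positive temperature and for all but isolated values of $\lambda$.*

One direction is immediate. For the other we take a reduced train of $n\ge1$ pulses and fix a parity of $J$. The proof continues $J$ to non-integer values, as in Regge's method [14]. It ends with a product of nilpotent $2\times2$ matrices, a device familiar from the theory of free products of matrix groups [15].

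**Step 1: energy and matrix elements.** Let $\rho$ be the thermal state at inverse temperature $\beta$, and let $\rho'=W\rho W^\dagger$. The absorbed energy is

$$\Delta E=\beta^{-1}\,\mathrm{Tr}\,\rho'(\ln\rho'-\ln\rho).$$

This relative entropy is positive unless $\rho'=\rho$, that is, unless $W$ conserves $J$. The matrix elements of $W$ are entire functions of $\lambda$. It therefore suffices to find one nonzero $J\to J+2$ element of $W_n$, the coefficient of $\lambda^n$ in Eq. (2).

**Step 2: the largest change of $M$.** With $r_+=\sin\theta\,e^{i\varphi}$, we have

$$V_{A_j}=c_jr_+^2+\text{terms that raise }M\text{ by at most 1},$$

where $c_j=(A_{xx}-A_{yy}-2iA_{xy})/4$ for $A=A_j$. The coefficient $c_j$ vanishes only if $A_j$ is isotropic in the $xy$ plane. For a nonzero traceless matrix this happens for at most two choices of the $z$ axis. We choose the axis so that all $c_j\ne0$. The part of $W_n$ that raises $M$ by $2n$ is then obtained by replacing each $V_{A_j}$ with $c_jr_+^2$.

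For $M\ge0$ we use the unnormalized harmonics $y_{J,M}=r_+^M\,d^MP_J/d(\cos\theta)^M$. The Legendre identity $(2J+1)P_J=P'_{J+1}-P'_{J-1}$ gives $(2J+1)r_+y_{J,M}=y_{J+1,M+1}-y_{J-1,M+1}$. Applying this twice,

$$r_+^2\,y_{J,M}=\frac{1}{2J+1}\left[\frac{y_{J+2,M+2}-y_{J,M+2}}{2J+3}-\frac{y_{J,M+2}-y_{J-2,M+2}}{2J-1}\right]. \tag{3}$$

For $J\ge4n$, the coefficient of $y_{J+2,2n}$ in $W_ny_{J,0}$ is thus a finite sum over paths of $n$ steps on the ladder $J,J\pm2,\dots$. Each path carries a rational function of $J$, from Eq. (3), and a phase from the free evolution. The phase has the form $\mathrm{const}\cdot e^{i\alpha J}$, because the energy differences are linear in $J$.

We write $x$ in place of $J$ in the rational factors only, and call the resulting sum $\Phi(x,J)$. The physical amplitude is $\Phi(J,J)$.

**Step 3: separating the two arguments.** Suppose that $\Phi(J,J)=0$ for all large $J$ of our parity. Put $J=J_0+2p$, with $J_0=0$ or $1$, and collect equal exponentials:

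$$\Phi(x,J)=\sum_aR_a(x)\,z_a^{\,p}.$$

The $R_a$ are rational and the $z_a$ are distinct and nonzero. Sequences $p^kz_a^p$ are linearly independent on any half-line of integers. After clearing denominators, we conclude that every $R_a$ vanishes identically. Hence $\Phi(x,J)=0$ for all $x$ and for **every** integer $J$ of our parity, including negative ones.

**Step 4: the pole.** Put $x=-\tfrac32+\delta$ and let $\delta\to0$. On the ladder $x,x\pm2,\dots$ only two denominators in Eq. (3) vanish. These are $2J+3$ on the rung $x$, and $2J-1$ on the rung $x+2$. On both rungs the singular part of Eq. (3) is $(y_x-y_{x+2})/4\delta$.

A path contributes to the pole of order $n$ only if all its steps stay on these two rungs. With the phases included, each step is then the matrix $\mathcal N(t)/4\delta$, where

$$\mathcal N(t)=\begin{pmatrix}1\\-e^{i\omega_Jt}\end{pmatrix}\begin{pmatrix}1&e^{-i\omega_Jt}\end{pmatrix}. \tag{4}$$

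Since $\mathcal N(t)^2=0$, no pulse can act twice. Each of the $n$ pulses must therefore act exactly once. The lower left element of $\mathcal N(t_n)\cdots\mathcal N(t_1)$ gives

$$\lim_{\delta\to0}(4\delta)^n\,\Phi(-\tfrac32+\delta,J)=-\,i^ne^{i\omega_Jt_n}\prod_{j=1}^{n}c_j\prod_{j=1}^{n-1}\left(1-e^{-i\omega_J\tau_j}\right). \tag{5}$$

Take $J=-1$ for odd parity and $J=-2$ for even parity, so that $\omega_J=\pm2\pi/T$. No $\tau_j$ is a multiple of $T$, so the right side is nonzero. This contradicts Step 3 and proves Result 1.

Two equal pulses half a revival apart form a reduced train, which explains why the cancellation in [1,11] is incomplete. More generally, merging and deleting preserve $\sum_jA_j$, so this sum vanishes for a dark train. The traceless tensor of any pulse travelling along $z$ has $A_{zz}<0$. Consequently **no train of co-propagating pulses is dark**, whatever its timing and polarizations. This covers the pulse trains of [1–8].

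## Perfectly selective excitation of isotopologues

Let the target have revival time $T_0$, and the spectators $T_1,\dots,T_N$. Their polarizabilities may differ.

**Result 2.** *A perfectly selective train exists if and only if*

*(a) $T_1,\dots,T_N$ have a common multiple, and*

*(b) no $T_s$, $s\ge1$, is an integer multiple of $T_0$.*

*When these conditions hold, at most $2^N$ pulses are needed. Every perfectly selective train lasts at least $L$, the least common multiple of $T_1,\dots,T_N$.*

**Necessity.** If $T_s$ is a multiple of $T_0$, every merge allowed for spectator $s$ is allowed for the target. A train dark for $s$ is then dark for the target. This proves (b).

For (a), consider a nonempty train of nonzero pulses that is dark for all spectators. Label the gap after pulse $j$ by the partial sum $A_1+\dots+A_j$. Fix the nonzero matrix $S=A_1$, and let $\Theta>0$ be the total length of the gaps labelled $S$.

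Now reduce the train for spectator $s$, keeping $S$ fixed. A merge changes $\Theta$ by a multiple of $T_s$. A deletion either joins two gaps with the same label or removes an end gap. In the second case the label is zero, since $\sum_jA_j=0$, so deletions never change $\Theta$. By Result 1 we end with the empty train, for which $\Theta=0$.

The original $\Theta$ is therefore a positive multiple of every $T_s$. This proves (a). It also proves the bound on the duration, which is at least $\Theta$.

**Sufficiency.** If $L$ is not a multiple of $T_0$, we use a pulse $A\neq0$ followed by $-A$ after a delay $L$. The pair cancels for every spectator and is reduced for the target.

If $L$ is a multiple of $T_0$, we use a recursion like the one that solves picture-hanging puzzles [16]. The *mirror* of a train is obtained by reversing the order of its pulses, changing their signs, and replacing each delay $\tau$ by $L-\tau$. Let $w_0$ be a single pulse $A\neq0$, and define

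$$w_s=\big(\,w_{s-1},\ \text{delay }T_s,\ \text{mirror of }w_{s-1}\,\big),\qquad s=1,\dots,N. \tag{6}$$

All delays are of the form $T_s$ or $L-T_s$. By (b) they are positive and are not multiples of $T_0$. Thus $w_N$, which has $2^N$ pulses, is reduced for the target.

For spectator $s$, the train $w_s$ cancels from the middle outwards, because each cancellation adds $\tau+(L-\tau)=L$ to the central delay. For an earlier spectator, $w_{s-1}$ cancels by induction. So does its mirror, whose delays are the negatives of the original ones modulo $L$. Hence $w_N$ is dark for all spectators, which proves Result 2.

**Two components.** With one spectator, condition (a) holds automatically. A linearly polarized pulse, followed one spectator revival later by the opposite circular pulse, restores every spectator state exactly. This holds for any kick strength, and takes 8–9 ps in nitrogen rather than the 63 ps used in [1].

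The target can be strongly excited. Take the 63 ps delay of [1], at which $^{15}\mathrm N_2$ is at a full revival and the target $^{14}\mathrm N_2$ is at a half revival. Set $\lambda=1$, $X=\cos^2\theta$, $Y=i[\hat J^2,X]$ and $\Gamma=\sin^22\theta$. Then

$$e^{-iPX}\hat J^2e^{iPX}=\hat J^2+PY+P^2\Gamma,\qquad e^{-iPX}Ye^{iPX}=Y+2P\Gamma .$$

Half a revival reverses the sign of $Y$, which has only $\Delta J=\pm2$ elements, and turns $\Gamma$ into another non-negative operator. The kicks $+P,-P$ therefore transform $\hat J^2$ into $\hat J^2+2PY+3P^2\Gamma$ plus a non-negative operator. In a thermal state $\langle Y\rangle=0$ and $\langle\Gamma\rangle=8/15$. At every temperature,

$$\Delta E_{\rm target}\ge\tfrac85BP^2,\qquad \Delta E_{\rm spectator}=0. \tag{7}$$

The target gains at least three times the energy delivered by one pulse.

**Three components.** With integer mass numbers, as in [1], the revival times of $^{14}\mathrm N_2$, $^{14}\mathrm N^{15}\mathrm N$ and $^{15}\mathrm N_2$ are in the ratio $406:420:435$. For the target $^{15}\mathrm N_2$ we have $L=30T_1=29T_2=28T_0$. Equation (6) gives the pulses $A,-A,A,-A$ with delays $T_1,T_2,29T_1$.

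Fewer pulses cannot work. A train of two or three nonzero pulses cancels for both spectators only if all its delays are multiples of $L$, and then it cancels for the target too.

Keeping the spectators dark does not restrict what can be done to the target.

**Result 3.** *Assume (a) and (b). Let $U$ be any unitary transformation of the target that conserves the parity of $J$. For any finite set of target states $\psi$ and any $\epsilon>0$, there is a train that is dark for all spectators and satisfies $\|W\psi-U\psi\|<\epsilon$ on this set, at $\lambda=1$.*

We use the Lie-algebraic truncation method of quantum control [17]. Consider the target propagators of all trains that are dark for the spectators, and let $\mathcal W$ be their closure among unitaries under strong convergence. The set $\mathcal W$ is closed under products, since a train may be postponed by any multiple of $T_0$.

It is also closed under conjugation by any kick $e^{iV_A(t)}$. To see this, enclose a dark train between a pulse $A$ at time $t$ and a pulse $-A$ at time $t+kL$. The result is dark for the spectators. The integer $k$ can be taken large, with $kL$ as close as we wish to a multiple of $T_0$.

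Let $\mathfrak h$ be the set of bounded Hermitian $H$ such that $e^{i\mu H}\in\mathcal W$ for all real $\mu$. It is a real vector space, by the Trotter formula, and is closed under bounded strong limits. Differentiating the conjugation shows that it is stable under $H\mapsto i[V_A(t),H]$. Taking Fourier components in $t$, it is also stable under commutation with the *line operators*

$$e^{i\phi}\,\Pi_{J+2}V_A\Pi_J+\text{h.c.}, \tag{8}$$

where $\Pi_J$ projects on level $J$.

Next, $\mathfrak h$ contains line operators of each allowed parity. Take the train of Result 2, shift it by an arbitrary time $t$, and scale its pulses by $\mu/K$. Repeat it $K$ times, with a period that is a multiple of $T_0$. The limit $K\to\infty$ shows that $\sum_jV_{A_j}(t_j+t)\in\mathfrak h$. The Fourier component of this operator at $\omega_J$ is a line operator, multiplied in the two cases of the construction by

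$$1-e^{i\omega_JL}\qquad\text{or}\qquad\prod_s\left(1-e^{i\omega_JT_s}\right).$$

The ratios involved, $L/T_0$ or $T_s/T_0$, are not integers. The factor is therefore nonzero when $2J+3$ is coprime to the denominators of those ratios that are rational. Such $J$ exist in both parities.

Finally, the line operators between the levels $J\le J_{\max}$ of one parity generate all traceless Hermitian matrices on these levels. Indeed, the complex Lie algebra they generate contains

$$Z=\Pi_{J+2}\,r_+^2\,\Pi_J=\sum_Mb_M\,|J+2,M+2\rangle\langle J,M|$$

and its adjoint. Here $b_M^2\propto(J+M+1)(J+M+2)(J+M+3)(J+M+4)$, and these values are positive and distinct. Repeated commutation with $[Z,Z^\dagger]$ replaces $b_M$ by its odd powers. By the Vandermonde determinant each term belongs to the algebra separately, in particular $|J+2,J+2\rangle\langle J,J|$.

The algebra is rotation invariant, so it is stable under commutation with $\hat J_\pm$. Commuting with $\hat J_+$ gives $|J+2,J+2\rangle\langle J,M|$ for every $M$. Commuting with $\hat J_-$ then gives every $|J+2,M'\rangle\langle J,M|$, by descending induction on $M'$. These operators and their adjoints generate all traceless matrices.

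For large $J_{\max}$, therefore, $\mathfrak h$ meets the simple Lie algebra $\mathfrak{su}$ of these levels in a nonzero ideal, and so contains all of it. The corresponding special unitary groups, for growing $J_{\max}$, are strongly dense in the unitary group of the parity sector. Treating each allowed parity in this way proves Result 3.

## The obstruction for spin isomers

Para and Ortho molecules have the same revival time and occupy levels of opposite parity. The criterion of Result 1 depends on $T$ but not on parity. Hence **a finite train that is dark for one spin isomer is dark for the other**. No choice of strengths, polarizations or delays makes the quarter-revival scheme of [1], or any extension of it by further kicks, perfectly selective.

Spin isomers and incommensurate spectators can thus be treated only approximately. We now do so with explicit error bounds.

## Frequency domain analysis – repeated weak pulses

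We absorb $\lambda$ into the kick strengths, and consider a block of kicks $P_jX$ at times $t_j$. Write $D=\sum_J\Pi_JX\Pi_J$ and $R_J=\Pi_{J+2}X\Pi_J$. The first-order generator of the block is

$$G=\sum_jP_jX(t_j)=\Big(\sum_jP_j\Big)D+\sum_J\big(f_JR_J+\text{h.c.}\big),\qquad f_J=\sum_jP_je^{i\omega_Jt_j}. \tag{9}$$

Let $F=\sum_j|P_j|$ be its total strength. Divide all strengths by $K$ and apply the block $K$ times, timed so that $G$ is the same each time.

For bounded Hermitian $H_j$, the product of the $e^{iH_j}$ differs in norm from $e^{i\sum H_j}$ by at most $\frac12\sum_{j<k}\|[H_j,H_k]\|$ [18]. Since $\|X-\frac12\|=\frac12$, we have $\|[X(t),X(t')]\|\le\frac12$. Each block then contributes an error of at most $F^2/8K^2$, and

$$\|W-e^{iG}\|\le\frac{F^2}{8K}. \tag{10}$$

This bound holds to all orders in the field and for all rotational states.

As a test case, suppose that (b) holds but (a) fails. For every subset of the spectators, place a kick $\pm P$ at the sum of their revival times, with the sign given by the parity of the size of the subset. For spectator $s$ the kicks pair off with opposite signs at separation $T_s$. Thus $G=0$, wherever the block starts.

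Repeat the block with a period that is a multiple of $T_0$. Every spectator is then within $F^2/8K$ of the identity, at any temperature. The target approaches $e^{iG}$ with $f_J=P\prod_s(1-e^{i\omega_JT_s})$, which is nonzero on infinitely many lines.

## Nearly perfect excitation of Para/Ortho spin isomers

Fix $P>0$ and an integer $m\ge3$. Let $\eta=+1$ if the target has even $J$, and $\eta=-1$ if it has odd $J$. Our block consists of pulses of one linear polarization, within one revival period:

$$t_k=\frac T4+\frac{Tx_k}{2\pi},\qquad P_k=\frac{P}{2m\sin x_k},\qquad x_k=\frac{(2k+1)\pi}{2m},\qquad k=0,\dots,m-1. \tag{11}$$

One further pulse, of strength $P/2$, is placed at $t=0$ if $\eta=+1$ and at $t=T/2$ if $\eta=-1$. The strongest pulses in Eq. (11) lie just beside the quarter and three-quarter revivals, the regions exploited in [1].

**Result 4.** *For all $J\le m-2$, this block has $f_J=\eta P$ on the target lines and $f_J=0$ on the spectator lines. Its total strength satisfies $F\le P\,(1+\pi^{-1}\ln m)$. Any block of kicks $P_jX$, of either sign, with the same line amplitudes has $F\ge\pi^{-1}P\,(\ln m-2)$.*

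To find the amplitudes, put $\ell=2J+3$. The pulses (11) contribute

$$\frac P2\,i^\ell\,\frac1m\sum_k\frac{e^{i\ell x_k}}{\sin x_k}.$$

The real part of the sum cancels between $x_k$ and $\pi-x_k$. For the imaginary part we use $\sin\ell x/\sin x=\sum_{|q|\le J+1}e^{2iqx}$. The mean of $e^{2iqx_k}$ over $k$ is 1 for $q=0$, and 0 for $0<|q|<m$. For $J\le m-2$ the contribution is thus $\frac P2i^{\ell+1}=\frac P2(-1)^J$. The additional pulse contributes $\eta P/2$, which gives the stated $f_J$.

The total strength is $F=\frac P2(1+\Lambda_m)$, where

$$\Lambda_m=\frac1m\sum_k\frac1{\sin x_k}=\frac1m\sum_k\cot\frac{x_k}2 .$$

This is the Lebesgue constant of the Chebyshev nodes, which obeys $\Lambda_m\le1+\frac2\pi\ln m$ [19]. The upper bound follows.

For the lower bound we use a classical Fejér-mean argument. The function

$$\tfrac\pi4\,\mathrm{sgn}(\sin x)-\sin x=\sum_{\ell=3,5,\dots}\frac{\sin\ell x}{\ell}$$

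is bounded by $\pi/4$ in modulus. So is its Fejér mean,

$$g(x)=\sum_{J=0}^{m-2}\Big(\frac1\ell-\frac1{2m}\Big)\sin\ell x .$$

At $x=2\pi t/T-\pi/2$ we have $\sin\ell x=(-1)^J\cos\omega_Jt$. Evaluating $g$ at the pulse times and summing with weights $P_j$ gives

$$\frac\pi4F\ \ge\ P\sum_{\text{target }J\le m-2}\Big(\frac1{2J+3}-\frac1{2m}\Big)\ \ge\ \frac P4\Big(\ln\frac{2m+1}5-1\Big). \tag{12}$$

In the last step we used that the sum has between $(m-2)/2$ and $m/2$ terms, and compared it with an integral. The right side exceeds $\frac P4(\ln m-2)$, which proves Result 4.

Now repeat the block $K$ times with period $T$ and strengths divided by $K$. Every spectator state $|J,M\rangle$ with $J\le m-2$ is an eigenvector of $G$. By Eq. (10), its probability of leaving its level is at most

$$\left[\frac{P^2(1+\pi^{-1}\ln m)^2}{8K}\right]^2. \tag{13}$$

This tends to zero at fixed total strength. Meanwhile the target propagator tends to $e^{iG}$, in which each line $J\le m-2$ is driven with the amplitude of a single kick of strength $P$. If circular pulses are available, each kick $P_j$ may be replaced by $P_j/2$ followed half a revival later by $-P_j/2$. This removes the term $D$ from $G$, without changing $f_J$ or increasing $F$.

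## Summary

We have classified the pulse trains that leave a rigid linear molecule unexcited, and so determined the mixtures in which one species can be addressed with no effect on the others. For isotopologues the nearly complete cancellation of [1] becomes exact, for any temperature and kick strength and for any number of commensurate spectators. The target remains fully controllable in the sense of Result 3. For spin isomers exact selectivity is impossible. The error can nevertheless be made arbitrarily small on all levels below $m-1$, and the least total strength giving the required line amplitudes is $(P/\pi)\ln m+O(P)$.

These statements are exact within the model, and have the following limits. The impossibility statements concern a range of intensities, and do not exclude accidental cancellation at isolated values. Dark trains need crossed beams, whose delays and relative strengths must be correct throughout the observed volume. Real isotopic masses are only nearly commensurate, which matters when there are two or more spectators. Finally, we have neglected pulse duration, collisions and centrifugal distortion. A distortion constant $D_c$ shifts the phase of line $J$ by about $8\pi(D_c/B)(J+\frac32)^3$ per revival, roughly 0.1 rad for nitrogen at $J=10$. The single-revival pulse pair is therefore the most practical scheme to test.

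## References

[1] S. Fleischer, I. Sh. Averbukh and Y. Prior, arXiv:quant-ph/0702163 (2007).

[2] S. Fleischer, I. Sh. Averbukh and Y. Prior, Phys. Rev. A **74**, 041403 (2006).

[3] M. Renard, E. Hertz, B. Lavorel and O. Faucher, Phys. Rev. A **69**, 043401 (2004).

[4] *Selective rotational manipulations of close molecular species – isotopes and isomers*, APS March Meeting, abstract P26.5 (2008).

[5] K. F. Lee, E. A. Shapiro, D. M. Villeneuve and P. B. Corkum, Phys. Rev. A **73**, 033403 (2006).

[6] J. Floß and I. Sh. Averbukh, arXiv:1110.3509 (2011).

[7] S. Zhdanovich, C. Bloomquist, J. Floß, I. Sh. Averbukh, J. W. Hepburn and V. Milner, arXiv:1201.3151 (2012).

[8] H. Akagi et al., Phys. Rev. A **91**, 063416 (2015).

[9] P. Amani, A. A. Milner and V. Milner, arXiv:2106.12468 (2021).

[10] I. Dana, E. Eisenberg and N. Shnerb, arXiv:cond-mat/9608058 (1996).

[11] J. Floß and I. Sh. Averbukh, arXiv:1502.04527 (2015).

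[12] T. Chambrion, arXiv:0902.3798 (2009).

[13] C. T. L. Smeenk and P. B. Corkum, arXiv:1308.3599 (2013).

[14] T. Regge, Nuovo Cimento **14**, 951 (1959).

[15] H. Nagao, J. Inst. Polytech. Osaka City Univ. Ser. A **10**, 117 (1959).

[16] E. D. Demaine et al., Theory Comput. Syst. **54**, 531 (2014).

[17] U. Boscain, M. Caponigro and M. Sigalotti, arXiv:1302.4173 (2013).

[18] A. M. Childs, Y. Su, M. C. Tran, N. Wiebe and S. Zhu, Phys. Rev. X **11**, 011020 (2021).

[19] T. J. Rivlin, *Chebyshev Polynomials*, 2nd ed., Wiley (1990), Theorem 1.2.
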